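\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Pricing Asian Options in the Cox--Ross--Rubinstein Model is \#P-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider arithmetic Asian options in the binomial model of Cox,
  Ross, and Rubinstein, where in each period the price of an asset is
  multiplied or divided by one and the same factor. No efficient exact
  pricing method is known for these options, but the available
  hardness results rely on contracts tailored to the reduction. We
  first observe that the price can be computed in polynomial time if
  the factor is an integer. For rational factors, we show that the
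  problem is \#P-hard, and that this also holds for computing
  polynomially many digits of the price. The result persists if there
  is no interest, the strike is arbitrarily close to the initial
  price, and the volatility is arbitrarily close to any prescribed
  value. Moreover, the model can be fixed in advance for each input
  size, so that the strike alone encodes the instance. The same
  construction shows that quantiles of the average price are \#P-hard
  to compute and that Asian butterfly spreads cannot be approximated
  within any factor unless P\,$=$\,NP.

  Keywords: option pricing, binomial model, counting complexity
\end{abstract}

\section{Introduction}

Many contracts in commodity and currency markets pay according to the
average price of an asset over some time span, rather than its price
on a single day. The basic contract of this kind is the arithmetic
\emph{Asian call option}: at maturity, its holder receives the amount,
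if any, by which the average price exceeds an agreed \emph{strike}.
The standard discrete model for valuing options is the binomial model
of Cox, Ross, and Rubinstein~\cite{CRR}. Here, the asset price moves
up or down by a fixed factor in each of $n$ periods, and the fair
price of an option is its discounted expected payoff over the $2^n$
possible paths.

If the payoff depends only on the final asset price, the paths fall
into $n+1$ groups and pricing is easy. For Asian options, this
shortcut fails, since there are exponentially many different averages.
This difficulty has led to a long line of approximation methods,
including the interpolation approach of Hull and
White~\cite{HullWhite} and the algorithms with error guarantees
in~\cite{CJS,AMO,AKR,ShiouraTokuyama}. In particular, Aingworth,
Motwani, and Oldham~\cite{AMO} achieve an additive error of
$\varepsilon$ times the strike in time polynomial in $n$
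and~$1/\varepsilon$. Dai and Lyuu~\cite{DaiLyuu} obtain an exact
algorithm with subexponential running time, but only after replacing
the binomial model by a specially constructed trinomial lattice.

Much less is known about lower bounds. The closest earlier result is
due to Chalasani, Jha, and Saias~\cite{CJS}, who showed in the 1990s
that pricing \emph{arbitrary} path-dependent options in the binomial
model is \#P-hard. Compound options are treated
in~\cite{BravermanPasricha}. These reductions use the freedom to
design the contract, so they do not apply to the Asian payoff. We are
not aware of any hardness result for Asian options in the
Cox--Ross--Rubinstein model, and the purpose of this paper is to prove
one.

Our starting point is an argument from stochastic optimization.
Buchheim, Henke, and Irmai~\cite{BHI}, building on~\cite{HKW}, study a
stochastic bilevel knapsack problem whose expected objective is a
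piecewise linear function of a single capacity. They arrange that the
\emph{slope} of this function counts the solutions of a knapsack
instance, so that two function values reveal the count. They also
recover the count from optimal solutions alone, by adding a linear
term and bisecting over its coefficient. As a function of the strike,
the price of an Asian option has the same shape, and we will use both
parts of this argument. The obstacle is that there is no obvious place
to store an instance. In~\cite{BHI}, every item has its own size, and
the recent hardness result for two-stage problems with a single random
variable~\cite{Buchheim} can use an entire system of constraints. In
the binomial model, all periods are alike. Our main contribution is to
show that a system of linear inequalities can be stored in the digits
of the up factor, and its right hand side in the strike.

In the following, we normalize the initial asset price to one. An
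instance consists of a number~$n$ of periods, given in unary, and
three rational numbers: the \emph{up factor}~$u>1$, the gross interest
rate~$\rho\in(1/u,u)$ per period, and the strike~$K$. A \emph{path} is
a sequence $\omega=(\omega_0,\dots,\omega_n)$ of integer \emph{levels}
with $\omega_0=0$ and $|\omega_{t}-\omega_{t-1}|=1$. The asset price
at time~$t$ is~$u^{\omega_t}$. Under the risk-neutral distribution,
the steps are independent and go up with probability
$p:=(\rho-1/u)/(u-1/u)$. The task is to compute
\begin{equation}\tag{AP}\label{AP}
  C(K):=\rho^{-n}\;\mathbb{E}_\omega\left(\max\left\{0,\;
  \frac1{n+1}\sum_{t=0}^n u^{\omega_t}-K\right\}\right).
\end{equation}
The number $\sqrt n\,\ln u$ is the \emph{volatility} of the model over
the lifetime of the option.

\subsection{Outline and Overview of Results}

Section~\ref{sec:prelim} relates the slopes of~$C$ to tail
probabilities and describes paths by their numbers of down steps. In
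Section~\ref{sec:integer}, we use this description to solve~\eqref{AP}
in polynomial time for integer up factors. The large number of
different averages is thus not by itself a source of hardness.

Section~\ref{sec:rational} contains our main results. We first
construct an algebraic up factor for which the paths with one
particular average correspond to the perfect matchings of a given
hypergraph; see Section~\ref{sec:algebraic}. In
Section~\ref{sec:rounding}, we pass to a rational factor and adjust
the volatility. In Section~\ref{sec:hardness}, we conclude
that~\eqref{AP} is \#P-hard, even for options that are almost at the
money and for any prescribed range of volatilities. Unless
P\,$=$\,NP, the dependence on~$1/\varepsilon$ in~\cite{AMO} therefore
cannot be replaced by a polynomial in~$\log(1/\varepsilon)$. We also
derive hardness results for quantiles of the average and for butterfly
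spreads. Section~\ref{sec:conclusion} lists the questions that our
approach leaves open.

\section{Preliminaries}\label{sec:prelim}

It will be convenient to treat the up factor as a variable. For a
path~$\omega$, define the Laurent polynomials
\[
  A_\omega(x):=\sum_{t=0}^n x^{\omega_t}
  \qquad\text{and}\qquad
  a_\omega(x):=\frac{A_\omega(x)}{n+1}\;,
\]
so that $a_\omega(u)$ is the average price along~$\omega$. Every path
ending in level~$e$ has the same probability
$\pi_e:=p^{(n+e)/2}(1-p)^{(n-e)/2}$.

\subsection{The Price as a Function of the Strike}\label{sec:slope}

The function~$C$ is a nonnegative combination of the functions
$K\mapsto\max\{0,a_\omega(u)-K\}$. Hence, it is convex and piecewise
linear, with vertices at the averages~$a_\omega(u)$. At all other
points, its slope is
\begin{equation}\label{eq:slope}
  C'(K)=-\rho^{-n}\;\mathbb{P}\big(a_\omega(u)>K\big)\;.
\end{equation}
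The change of slope across an interval thus measures the probability
that the average lies in this interval. In finance, this observation
goes back to Breeden and Litzenberger~\cite{BL}.

After multiplication by a common denominator, the contribution of each
path to~\eqref{AP} is a nonnegative integer computable in polynomial
time. So $C(K)$ can be obtained from a single value of a function
in~\#P, and the question is whether such an oracle is needed.

\subsection{Basic Definitions and Observations}

For a path~$\omega$ and $j\in\mathbb{Z}$, let $w_j$ be the number of
steps from level~$j+1$ down to level~$j$. We call these steps
\emph{descents to~$j$} and set $W_\omega(x):=\sum_j w_jx^j$. The
descents and the final level determine the average.

\begin{lemma}\label{lem:descents}
  Every path~$\omega$ with $\omega_n=e$ satisfies
  \[
    A_\omega(x)=(1+x)\,W_\omega(x)+\frac{x^{e+1}-1}{x-1}
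    \qquad\text{and}\qquad
    n=e+2\,W_\omega(1)\;.
  \]
\end{lemma}

\begin{proof}
  Both identities hold for $n=0$. Appending an up step to a path
  ending in~$e$ adds $x^{e+1}$ to both sides of the first identity.
  Appending a down step adds $x^{e-1}$ on the left and
  $(1+x)x^{e-1}-x^e=x^{e-1}$ on the right. In either case, both sides
  of the second identity increase by one.
\end{proof}

We will also use that a path with maximum level~$M$ and final
level~$e$ has $w_j\ge1$ for $e\le j<M$ and $w_j=0$ for $j\ge M$.

\section{Integer Up Factors}\label{sec:integer}

Even for $u=2$, the number of different averages is exponential
in~$n$. Nevertheless, for integer~$u$, we can add up~$W_\omega(u)$
digit by digit. For this, we count the paths with given descents by
the classical last-exit argument for Euler tours~\cite{BEST}.

\begin{theorem}\label{thm:integer}
  If $u$ is an integer, Problem~\eqref{AP} can be solved in polynomial
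  time.
\end{theorem}

\begin{proof}
  We treat each final level~$e$ separately. Set $\chi_j:=1$ for
  $0\le j<e$, $\chi_j:=-1$ for $e\le j<0$, and $\chi_j:=0$ otherwise.
  A path ending in~$e$ leaves level~$j$ exactly $w_j+\chi_j$ times
  upward and $w_{j-1}$ times downward. It is determined by listing,
  for each level, these exits in their order. For $j\neq e$, the last
  exit, if there is one, points toward~$e$.

  Conversely, consider nonnegative integers $w_{-n},\dots,w_{n-1}$
  with sum $(n-e)/2$, put $w_{-n-1}=w_n=0$, and take any lists with
  the properties just described. Follow the lists from level~$0$.
  Exits and entrances are balanced, except for a surplus exit at~$0$
  and a surplus entrance at~$e$. So we can only get stuck in~$e$, and
  then all exits and entrances of~$e$ have been used. If another level
  had an unused exit, its last exit would be unused. Its neighbor
  toward~$e$ would then have an unused entrance and hence an unused
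  exit, and repeating this leads to a contradiction at~$e$. The number
  of paths with the given descents is therefore
  $\prod_{j=-n}^n f_j(w_{j-1},w_j)$, where~$f_j$, the number of
  admissible lists at level~$j$, is a binomial coefficient or zero.

  By Lemma~\ref{lem:descents}, $a_\omega(u)$ is an increasing affine
  function of the integer $X:=\sum_j w_ju^{j+n}$. Hence, the payoff is
  positive if and only if $X\ge\kappa$, for an easily computed
  integer~$\kappa\ge0$. It suffices to find the number of such paths
  and the sum of their values~$X$. We choose the~$w_j$ in the order
  $j=-n,\dots,n$ and compute~$X$ in base~$u$. A state consists of the
  last~$w_j$, the sum of all values chosen so far, the carry, and one
  bit telling whether the digits produced so far form a number at
  least as large as the corresponding digits of~$\kappa$. The first
  three entries are at most~$n$. For each state, we store the total
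  weight $\prod_{i\le j}f_i$ of all choices leading to it and the
  weighted sum of their partial values $\sum_{i\le j}w_iu^{i+n}$. In
  the end, we add up over all states with sum $(n-e)/2$ whose carry
  and bit certify $X\ge\kappa$. For all~$e$ together, this takes
  $\mathcal{O}(n^6)$ operations on numbers of polynomial length.
\end{proof}

\section{Rational Up Factors}\label{sec:rational}

We now turn to the general case. Our reductions start from a
hypergraph~$H$ on the vertices $1,\dots,\nu$, where $\nu=3s$, all of
whose edges are triples. Let~$Z$ be the number of its perfect
matchings, i.e., of sets of~$s$ disjoint edges. Deciding whether $Z>0$
is NP-complete~\cite{Karp}. Computing~$Z$ is \#P-hard, since counting
perfect matchings in bipartite graphs is~\cite{Valiant}: give each
vertex~$v$ on the left side a private companion~$v'$ and replace each
edge~$\{v,w\}$ by~$\{v,v',w\}$. Adding an edge on three new vertices
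does not change~$Z$, so we may assume that~$\nu$ exceeds any given
constant.

\subsection{An Algebraic Up Factor}\label{sec:algebraic}

In an algebraic base, different digit strings can have the same value,
a phenomenon well known from Bernoulli convolutions~\cite{Garsia}. We
design the base so that these coincidences describe matchings, using
the standard fact that inner products appear as coefficients in a
product of polynomials.

Let $E_0,\dots,E_{m-1}$ be \emph{all} $m:=\binom\nu3$ triples of
vertices, whether or not they belong to~$H$. Set
\[
  J:=(\nu+2)m-1,\quad D:=2(\nu+2)m,\quad L:=6m+1,\quad h:=4(D+m-1)\;,
\]
and note that $L\le D$, $6s\le D$, $10\le D$, and $4D\le h\le5D$. With
$z_v:=(v+1)m-1$, define
\[
  R(y):=1+\sum_{v=1}^{\nu}\;\sum_{i\colon v\in E_i}y^{z_v-i}
  \qquad\text{and}\qquad
  P(y):=L\,y^D-2R(y)\;.
\]
The exponents belonging to vertex~$v$ lie in $\{vm,\dots,(v+1)m-1\}$.
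Hence, all coefficients of~$R$ are zero or one, $R(1)=3m+1$, and
$P(1)=-1$. For every polynomial $Q(y)=\sum_{i=0}^{m-1}q_iy^i$, the
product~$RQ$ has degree less than~$J$, and its coefficients satisfy
\begin{equation}\label{eq:conv}
  (RQ)_i=q_i\quad(0\le i<m)
  \qquad\text{and}\qquad
  (RQ)_{z_v}=\sum_{i\colon v\in E_i}q_i\quad(1\le v\le\nu)\;.
\end{equation}
As $P(y)/y^D$ is strictly increasing for $y>0$ and tends to~$L$, the
polynomial~$P$ has a unique positive root~$\beta$, and $\beta>1$. Our
up factor will be $\alpha:=\beta^{1/4}$.

\begin{lemma}\label{lem:alpha}
  \begin{enumerate}
  \item[(a)] The polynomials $P(y)$ and $P(x^4)$ are primitive and
    irreducible over~$\mathbb{Q}$.
  \item[(b)] The numbers $1,\alpha,\alpha^2,\alpha^3$ are linearly
    independent over~$\mathbb{Q}(\beta)$.
  \item[(c)] All complex roots of $P(x^4)$ have absolute value less
    than~$2$.
  \item[(d)] We have $\frac1{8LD}\le\ln\alpha\le\frac1{2LD}$.
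  \end{enumerate}
\end{lemma}

\begin{proof}
  The leading coefficient is odd, all others are even, and the
  constant term is~$-2$. This gives primitivity, and Eisenstein's
  criterion yields the rest of~(a). Thus $\alpha$ has degree~$4D$ and
  $\beta$ has degree~$D$ over~$\mathbb{Q}$, which implies~(b). For
  $|y|\ge2$, we have $|2R(y)|\le(L+1)|y|^{D-1}<L|y|^D$, showing~(c).
  Finally, $L\beta^D=2R(\beta)$ lies between $L+1$ and
  $(L+1)\beta^{D/2}$. Hence $\beta^{D/2}\le1+1/L\le\beta^D$, and~(d)
  follows from $\frac1{2L}\le\ln(1+\frac1L)\le\frac1L$.
\end{proof}

So far, nothing depends on the edges of~$H$. They enter through a
polynomial $B(y)=\sum_{j=0}^Jb_jy^j$ of capacities. Let $n\ge D^2$ be
any even number. For $j<J$, set
\[
  b_j:=\begin{cases}
    0 & \text{if $j<m$ and $E_j\notin H$,}\\
    2 & \text{if $j<m$ and $E_j\in H$, or if $j\in\{z_1,\dots,z_\nu\}$,}\\
    2s & \text{otherwise,}
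  \end{cases}
\]
and let the integer~$b_J$ be determined by
\begin{equation}\label{eq:length}
  n=h+2\,\big(B(1)-s\big)\;.
\end{equation}
Then $b_J\ge0$, because
$h+2\sum_{j<J}b_j\le5D+2sD\le D^2\le n$. The target sum of our
construction is given by
\[
  T(x):=(1+x)\,B(x^4)+\frac{x^{h+1}-1}{x-1}\;.
\]
This polynomial has degree~$h\le n$ and nonnegative integer
coefficients, and $T(1)=n+2s+1$.

The idea is as follows. The sum $T(\alpha)$ is attained by a walk that
climbs from~$0$ to~$h$ and makes $b_j$ round trips between the levels
$4j$ and~$4j+1$. By~\eqref{eq:length}, this walk is too long by~$s$
round trips. Adding $y^iP(y)$ to~$B(y)$ preserves the sum and saves
one round trip, but it uses up the capacities of the triple~$E_i$ and
of its vertices. We have to show that nothing else can produce the
same sum.

\begin{lemma}\label{lem:bijection}
  Exactly $Z$ paths~$\omega$ satisfy $A_\omega(\alpha)=T(\alpha)$.
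  Each of them starts with an up step and ends in level~$h$.
\end{lemma}

\begin{proof}
  Consider such a path, with final level~$e$ and maximum level~$M$.
  Since $n$ is even, so is~$e$. Using Lemma~\ref{lem:descents} and
  dividing by $1+\alpha$, we obtain
  \[
    W_\omega(\alpha)=B(\beta)+\frac{\alpha^{h+1}-\alpha^{e+1}}{\alpha^2-1}\;.
  \]
  Up to its sign, the fraction is a sum of odd powers of~$\alpha$. By
  Lemma~\ref{lem:alpha}(b), we may compare the exponents in each
  residue class modulo~$4$ separately. This gives
  \begin{align}
    \sum_{j\in\mathbb{Z}}w_{4j+2}\,\alpha^{4j+2}&=0\;,\label{eq:two}\\
    \sum_{j\text{ odd}}w_j\,\alpha^j
      &=\frac{\alpha^{h+1}-\alpha^{e+1}}{\alpha^2-1}\;,\label{eq:odd}\\
    \sum_{j\in\mathbb{Z}}w_{4j}\,\beta^j&=B(\beta)\;.\label{eq:zero}
  \end{align}

  We first confine the path to the levels $-1,\dots,h+1$.
  By~\eqref{eq:two}, we have $w_j=0$ whenever $j\equiv2\pmod4$. In
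  particular, $w_{-2}=0$, so the path never goes below~$-1$. The left
  hand side of~\eqref{eq:odd} is nonnegative, which implies $e\le h$.
  The right hand side thus equals $\sum_{j\in O}\alpha^j$, where
  \[
    O:=\{j\text{ odd}\colon e<j<h\}\;,\qquad |O|=\tfrac12(h-e)\;.
  \]
  If $M\ge h+2$, then $w_j\ge1$ for all $j\in O\cup\{h+1\}$,
  contradicting~\eqref{eq:odd}. Hence $M\le h+1$.

  Next, we extract a matching. By the previous step,
  $d(y):=\sum_jw_{4j}y^j$ is a polynomial of degree at most
  $h/4=D+m-1$, and $d(\beta)=B(\beta)$ by~\eqref{eq:zero}.
  Lemma~\ref{lem:alpha}(a) and Gauss's lemma yield an integer
  polynomial $Q(y)=\sum_{i=0}^{m-1}q_iy^i$ with
  \begin{equation}\label{eq:d}
    d=B+PQ=(B-2RQ)+L\,y^DQ\;.
  \end{equation}
  As $B-2RQ$ has degree at most $J<D$ and $d$ has nonnegative
  coefficients, both summands on the right have nonnegative
  coefficients. Together with~\eqref{eq:conv}, this shows that
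  $q_i\ge0$ for all~$i$, that $q_i=0$ for $E_i\notin H$, and that
  $\sum_{i\colon v\in E_i}q_i\le1$ for every vertex~$v$. So~$q$ is the
  incidence vector of a matching in~$H$, and $Q(1)\le s$.

  We now count the steps. Let $w_{\mathrm{odd}}:=\sum_{j\text{ odd}}w_j$.
  Since $P(1)=-1$, Lemma~\ref{lem:descents} gives
  $n=e+2w_{\mathrm{odd}}+2(B(1)-Q(1))$. Comparing
  with~\eqref{eq:length}, we get
  \begin{equation}\label{eq:count}
    w_{\mathrm{odd}}+\big(s-Q(1)\big)=|O|\;.
  \end{equation}
  Suppose that $e<h$, i.e., $e\le h-2$. As $h-2\equiv2\pmod4$, there
  is no descent to~$h-2$, and thus $M\le h-2$. On both sides
  of~\eqref{eq:odd}, cancel one copy of~$\alpha^j$ for each $j\in O$
  with $j<M$; this is possible because $w_j\ge1$ for these~$j$. On the
  right, $k\ge1$ powers remain, each of them at least~$\alpha^M$. All
  powers remaining on the left are smaller than~$\alpha^M$, so there
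  are more than~$k$ of them, counted with multiplicity. This means
  $w_{\mathrm{odd}}>|O|$, contradicting~\eqref{eq:count}. Therefore
  $e=h$, and~\eqref{eq:count} implies $w_{\mathrm{odd}}=0$ and
  $Q(1)=s$. In particular, the matching is perfect.

  In summary, the path ends in~$h$ and descends only to nonnegative
  multiples of~$4$. It must then be the path that climbs from~$0$
  to~$h$ and, on first reaching level~$4j$, makes $d_j$ round trips to
  level~$4j+1$. It starts with an up step, and by~\eqref{eq:d} it is
  determined by the matching.

  Conversely, let~$q$ be the incidence vector of a perfect matching
  of~$H$, and define~$d$ by~\eqref{eq:d}. The coefficients of $B-2RQ$
  are nonnegative. This follows from~\eqref{eq:conv} at the positions
  $0,\dots,m-1$ and $z_1,\dots,z_\nu$, from $(RQ)_j\le Q(1)=s$ at the
  other positions $j<J$, and from $b_J\ge0$ at position~$J$. The walk
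  just described thus exists, and it has $h+2d(1)=n$ steps
  by~\eqref{eq:length}. Lemma~\ref{lem:descents} and
  $d(\beta)=B(\beta)$ show that its sum is~$T(\alpha)$. Different
  matchings give different polynomials~$d$ and hence different paths.
\end{proof}

\subsection{Rounding the Up Factor}\label{sec:rounding}

In order to replace~$\alpha$ by a rational number, we need that the
remaining paths miss the target by a margin of polynomial encoding
length. This is a Liouville-type estimate, similar to the separation
lemma in~\cite{Garsia}.

\begin{lemma}\label{lem:gap}
  If $A_\omega(\alpha)\neq T(\alpha)$, then
  $|A_\omega(\alpha)-T(\alpha)|\ge2^{-7n^2}$.
\end{lemma}

\begin{proof}
  The polynomial $G(x):=x^n(A_\omega(x)-T(x))$ has degree at most~$2n$
  and integer coefficients whose absolute values sum to at most
  $(n+1)+T(1)\le4n$. Since $P(x^4)$ is irreducible and
  $G(\alpha)\neq0$, the two polynomials have no common root, so their
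  resultant is a nonzero integer. Hence,
  \[
    L^{2n}\prod_{\zeta\colon P(\zeta^4)=0}|G(\zeta)|\ge1\;.
  \]
  The product has $4D\le n$ factors. By Lemma~\ref{lem:alpha}(c), each
  of them is at most $4n\cdot4^n\le2^{4n}$. Using $L\le2^n$, we obtain
  $|G(\alpha)|\ge2^{-6n^2}$, and dividing by $\alpha^n\le2^n$ gives
  the claim.
\end{proof}

The factor~$\alpha$ does not depend on~$n$, so we can use~$n$ to
adjust the volatility. From now on, let $\eta:=2^{-9n^2}$.

\begin{lemma}\label{lem:instance}
  Fix rational numbers $\sigma,\delta>0$. Given~$H$ with sufficiently
  large~$\nu$, one can compute in polynomial time a number~$n$ of
  periods and rational numbers $u\in(1,2]$ and~$K^*$ such that
  \begin{enumerate}
  \item[(a)] $n$ and $u$ depend on~$H$ only through~$\nu$,
  \item[(b)] $|\sqrt n\,\ln u-\sigma|\le\delta$ and
    $|K^*-1|\le\delta-2\eta$,
  \item[(c)] exactly $Z$ paths satisfy $|a_\omega(u)-K^*|\le\eta$, and
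    each of them starts with an up step and ends in level~$h$,
  \item[(d)] all other paths satisfy $|a_\omega(u)-K^*|\ge7\eta$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Bisection on $P(x^4)$ over~$[1,2]$ yields any polynomial number of
  digits of~$\alpha$ in polynomial time. We can thus find an even
  number~$n$ with $|n-\sigma^2/(\ln\alpha)^2|\le2$. By
  Lemma~\ref{lem:alpha}(d),
  \[
    4\sigma^2L^2D^2-2\;\le\; n\;\le\;64\sigma^2L^2D^2+2\;,
  \]
  so $n$ is polynomial in~$\nu$, and $n\ge D^2$ if~$\nu$ is large.
  Now compute a rational number $u\le2$ with
  $\alpha\le u\le\alpha+2^{-10n^2}$ and set $K^*:=T(u)/(n+1)$.
  Property~(a) holds by construction.

  For~(b), let $\nu\to\infty$. Then
  $|n(\ln\alpha)^2-\sigma^2|\le2(\ln\alpha)^2\to0$ and
  $n(\ln u-\ln\alpha)\to0$, which shows $\sqrt n\,\ln u\to\sigma$.
  Moreover,
  \[
    1\le K^*\le\Big(1+\frac{2s}{n+1}\Big)u^h\;.
  \]
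  The right hand side tends to one, since $s/n\le1/D$ and
  $h\ln\alpha\le5/(2L)$. As also $\eta\to0$, property~(b) holds for
  all large~$\nu$.

  On the interval~$[1,2]$, the derivatives of $a_\omega(x)$ and of
  $T(x)/(n+1)$ are at most $2n\cdot2^n$ in absolute value. When
  passing from~$\alpha$ to~$u$, each of these two functions therefore
  changes by at most $2n\cdot2^n\cdot2^{-10n^2}\le\eta/2$. For the
  paths of Lemma~\ref{lem:bijection}, they agree in~$\alpha$. For all
  other paths, by Lemma~\ref{lem:gap}, they differ in~$\alpha$ by at
  least $2^{-7n^2}/(n+1)\ge8\eta$. This proves~(c) and~(d).
\end{proof}

\subsection{Hardness Results}\label{sec:hardness}

We can now apply the slope argument of~\cite{BHI}. All \#P-hardness
statements refer to polynomial time Turing reductions. For fixed
rational $\sigma,\delta>0$, we call an instance
\emph{$(\sigma,\delta)$-regular} if $\rho=1$, if its volatility
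differs from~$\sigma$ by at most~$\delta$, and if all its strikes lie
in $[1-\delta,1+\delta]$.

\begin{theorem}\label{thm:price}
  Problem~\eqref{AP} is \#P-hard. For all fixed $\sigma,\delta>0$,
  this remains true for $(\sigma,\delta)$-regular instances, even if
  an additive error of $2^{-10n^2}$ is allowed.
\end{theorem}

\begin{proof}
  Given~$H$, take $n$, $u$, and~$K^*$ from Lemma~\ref{lem:instance}
  and set $\rho:=1$. Then $p=1/(1+u)\in[\frac13,\frac12]$ and hence
  $\pi_h\ge3^{-n}$. Define
  \[
    K_\pm:=K^*\pm4\eta
    \qquad\text{and}\qquad
    \gamma_\pm:=\mathbb{P}\big(a_\omega(u)>K_\pm\big)\;.
  \]
  No average lies in either of the open intervals
  $(K_\pm-3\eta,K_\pm+3\eta)$. By~\eqref{eq:slope}, the function~$C$
  is linear on their closures, with slopes~$-\gamma_\pm$. Exactly~$Z$
  paths have their average between the two intervals, each with
  probability~$\pi_h$, so
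  \begin{equation}\label{eq:jump}
    \gamma_--\gamma_+=\pi_h\,Z\;.
  \end{equation}
  Expressing both slopes by function values, we obtain
  \begin{equation}\label{eq:four}
    Z=\frac{C(K^*-2\eta)-C(K^*-\eta)-C(K^*+\eta)+C(K^*+2\eta)}{\eta\,\pi_h}\;.
  \end{equation}
  All four instances are $(\sigma,\delta)$-regular. If each price is
  known up to an error of~$2^{-10n^2}$, the error in~\eqref{eq:four}
  is at most $4\cdot3^n\cdot2^{-n^2}<\frac12$. Rounding then
  yields~$Z$.
\end{proof}

Together with Section~\ref{sec:slope}, this shows that~\eqref{AP} is
polynomially equivalent to the \#P-complete problems. Note that, by
Lemma~\ref{lem:instance}(a), only the strike depends on the edges
of~$H$. So preprocessing does not help either. If every binomial model
had a summary of polynomial size, however expensive to find, from
which prices could be computed in polynomial time, then every function
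in~\#P would have circuits of polynomial size.

The proof extends to several related quantities. For any other
rational $\rho\in(1/u,u)$, formula~\eqref{eq:four} holds after
multiplying the prices by~$\rho^n$. The price of the Asian put differs
from~$C$ by an affine function of~$K$, which cancels
in~\eqref{eq:four}. Omitting the initial price from the average only
amounts to an affine change of the strike and a scaling of the price.
Finally, for $\rho=1$, the replicating portfolio initially holds
$(C_{\uparrow}-C_{\downarrow})/(u-1/u)$ units of the asset, where
$C_\uparrow$ and $C_\downarrow$ are the expected payoffs given a first
step up or down. All~$Z$ counted paths start with an up step. The
alternating sum in the numerator of~\eqref{eq:four} thus equals
$\eta\pi_hZ/p$ for~$C_\uparrow$ and zero for~$C_\downarrow$, so
computing this hedge is \#P-hard as well.

We next consider quantiles of the average, i.e., its value at risk.
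For $\rho=1$ and $\tau\in(0,1)$, the $(1-\tau)$-quantiles are exactly
the minimizers of the convex function $K\mapsto\tau K+C(K)$;
see~\cite{RU}. Hence, the bisection argument from~\cite{BHI} applies.

\begin{theorem}\label{thm:quantile}
  Given $n$, $u$, and a rational $\tau\in(0,1)$, it is \#P-hard to
  compute a $(1-\tau)$-quantile of~$a_\omega(u)$, even in
  $(\sigma,\delta)$-regular models and up to an additive error
  of~$2^{-9n^2}$.
\end{theorem}

\begin{proof}
  We keep the notation of the previous proof. Let $K_\tau$ be within
  distance~$\eta$ of a minimizer of $\tau K+C(K)$. On the interval
  $[K_+-3\eta,K_++3\eta]$, this function has slope $\tau-\gamma_+$. If
  $\tau>\gamma_+$, convexity implies that all minimizers are at most
  $K_+-3\eta$, so $K_\tau<K_+$. Similarly, $\tau<\gamma_+$ implies
  $K_\tau>K_+$. Comparing $K_\tau$ with~$K_+$ thus certifies one of
  the inequalities $\gamma_+\le\tau$ and $\gamma_+\ge\tau$. Starting
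  from~$[0,1]$, we need $2n+3$ such comparisons to enclose~$\gamma_+$
  in an interval of length $2^{-2n-3}$. The same works for~$\gamma_-$.
  We then know $\gamma_--\gamma_+$ up to an error of
  $2^{-2n-2}<\pi_h/2$, and~\eqref{eq:jump} determines~$Z$.
\end{proof}

The additive errors in these two results are exponentially small, and
for prices an inverse polynomial error is achievable by~\cite{AMO}.
For relative errors, already a portfolio of three options is
intractable. The \emph{butterfly spread} with strike~$K$ and
width~$\lambda>0$ has the price $C(K-\lambda)-2C(K)+C(K+\lambda)$,
which is always nonnegative.

\begin{theorem}\label{thm:butterfly}
  It is NP-complete to decide whether an Asian butterfly spread has a
  positive price, even for $(\sigma,\delta)$-regular instances. In
  particular, this price cannot be approximated within any factor in
  polynomial time unless P\,$=$\,NP.
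\end{theorem}

\begin{proof}
  The payoff of the spread is $\max\{0,\lambda-|a_\omega(u)-K|\}$, and
  every path has positive probability. So the price is positive if and
  only if some path satisfies $|a_\omega(u)-K|<\lambda$, and such a
  path is a certificate. For the instance of Lemma~\ref{lem:instance}
  with $K:=K^*$ and $\lambda:=2\eta$, this happens if and only if~$H$
  has a perfect matching. Any multiplicative approximation would
  distinguish between the two cases.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the complexity of pricing arithmetic Asian options
in the Cox--Ross--Rubinstein model. The problem is tractable for
integer up factors and \#P-hard for rational ones, even for nearly
at-the-money options with a volatility in any prescribed range. The
hardness extends to put options, hedge ratios, and quantiles. It is
caused by the arithmetic of the up factor: a suitable algebraic number
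makes the paths of a simple random walk enumerate perfect matchings,
and the slope of the price counts them.

Our reduction needs an up factor with $\mathcal{O}(n^2)$ carefully
chosen digits. It does not cover a fixed non-integer factor such as
$u=3/2$, nor the choice $u=\exp(\sigma/\sqrt n)$ with~$\sigma$ fixed
exactly rather than up to a tolerance. The complexity of these cases
remains open.

Finally, one may allow the holder to exercise the option before
maturity. The price of this American variant is still convex and
piecewise linear in the strike, but the exercise decisions create
additional vertices, which our proof does not control. It would be
interesting to know whether this problem is even PSPACE-hard.

\end{document}
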